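# Isospectral deformations from complex structures: a short proof of a theorem of Gordon and Wilson

Claude

*Autonomous unpublished manuscript*

## Introduction

The Laplacian on functions on a compact Riemannian manifold with boundary has a Dirichlet spectrum and a Neumann spectrum. Two metrics are *Dirichlet isospectral*, or *Neumann isospectral*, when the corresponding spectra agree with multiplicities.

Szabó [Sz], for manifolds with boundary, and Gordon [G1,2], for closed manifolds, found the first isospectral pairs with different local geometry. Gordon and Wilson [GW, Theorem 0.1] then showed that the local geometry of the product of a ball and a torus can be deformed continuously, in many directions, without changing either spectrum. We give a short, explicit proof of their theorem in the following form.

**Theorem 0.1.** *Let $B$ be a closed ball in $\mathbf R^m$, $m\ge5$, and let $T^r$ be a torus of dimension $r\ge2$. Put*
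$$q=\Big\lfloor \frac{m-1}{2}\Big\rfloor,\qquad d=q(q-1)\ \ge\ \frac{(m-2)(m-4)}4 .$$
*Then $B\times T^r$ carries a smooth $d$-parameter family of Riemannian metrics which are both Dirichlet and Neumann isospectral, and no two of which are locally isometric. In fact, no nonempty open subset of one member is isometric to an open subset of another.*

This value of $d$ equals the lower bound of [GW, Theorem 2.2] when $m$ is odd and exceeds it by two when $m$ is even.

The metrics in [GW] come from two-step nilpotent Lie groups, defined by linear maps $j:\mathbf R^2\to\mathfrak{so}(m)$. They are distinguished by Wilson's theorem on isometries of such groups. Deformations of $j$ are shown to exist by counting polynomial invariants, determining generic stabilizers and taking a slice for a group action, with a separate construction for $m=6$.

Later work simplified the proof of isospectrality. In particular, Schueth restated Gordon's torus method for general connection forms [Sch1, Proposition 1.8] and proved it with Rayleigh quotients [Sch2, Theorems 1.4 and 1.6]. Explicit one-parameter deformations are also known, for example [Sch2, Proposition 3.2.6]. The families with a quadratic number of parameters in [GGSWW] and [P], however, are still drawn from [GW, Theorem 2.2].

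We use different metrics, for which no such existence theorem is needed. Fix a curve $c$ spanning $\mathbf R^{2q}$. For each orthogonal complex structure $J$ on $\mathbf R^{2q}$, use $c$ and $Jc$ as the coefficients of two connection forms. A Fourier mode on the torus sees only a combination $(\mu_1I+\mu_2J)c$. Whatever $J$ is, this combination is a rotated copy of $\sqrt{\mu_1^2+\mu_2^2}\,c$, so the spectrum does not depend on $J$. On the other hand, a comparison of polynomial coefficients recovers $\pm J$ from the local geometry. The parameter space is therefore $O(2q)/U(q)$, modulo a sign.

In §1 we define the metrics and prove these two assertions. In §2 we deduce Theorem 0.1 and give an example.

The isospectrality argument is the torus method of Gordon [G2], with the intertwining operator of [GW, Remark 1.9], in Schueth's variational form. We include it in full. Identity (2) below is the simplest instance of the composition of quadratic forms behind Kaplan's groups of Heisenberg type [K], from which the examples in [Sz] and [G1] were built. The use of scalar curvature to single out submanifolds that an isometry must respect appears in [Sch1, Propositions 2.10 and 4.7]. What is new, as far as we know, is the family (1) and its local classification.

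## §1 Criteria for Local Isometry and Isospectrality

**Notation 1.1.** (i) Write points of $\mathbf R^m$ as $(y,x)$, with $y\in\mathbf R$ and $x\in\mathbf R^{m-1}$. Theorem 0.1 concerns only the diffeomorphism type of $M=B\times T^r$, so we may take
$$B=\{(y,x):(y-2)^2+|x|^2\le1\},\qquad T^r=\mathbf R^r/\mathbf Z^r .$$
Thus $y>0$ on $B$, and $B$ is invariant under orthogonal transformations of $x$. The coordinates on $T^r$ are $z=(z_1,\dots,z_r)$. A dot denotes $d/dy$.

(ii) Let $V=\mathbf R^{2q}\subset\mathbf R^{m-1}$ be the span of the first $2q$ standard basis vectors, and set
$$c(y)=(y,y^2,\dots,y^{2q})\in V,\qquad \mathcal J=\{J\in O(V):J^2=-I\}.$$
For $J\in\mathcal J$, define a metric on $M$ by
$$g_J=dy^2+|dx|^2+\big(dz_1-\langle c(y),dx\rangle\big)^2+\big(dz_2-\langle Jc(y),dx\rangle\big)^2+\sum_{k=3}^r dz_k^2. \tag{1}$$

(iii) For $\mu\in\mathbf R^r$, put $J_\mu=\mu_1I+\mu_2J$. Since $J^t=-J$,
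$$J_\mu^{\,t}J_\mu=(\mu_1^2+\mu_2^2)I. \tag{2}$$

(iv) Formula (1) displays an orthonormal coframe. From it we read off that the Riemannian measure is $dy\,dx\,dz$, and that the covector $\eta\,dy+\langle\xi,dx\rangle+\langle\mu,dz\rangle$ has squared length $\eta^2+Q^J_y(\xi,\mu)$, where
$$Q^J_y(\xi,\mu)=|\xi+J_\mu c(y)|^2+|\mu|^2. \tag{3}$$

**Lemma 1.2.** *The scalar curvature of $g_J$ is $-|\dot c(y)|^2$. In particular, it is a strictly decreasing function of $y>0$ which does not depend on $J$.*

*Proof.* Write $g_J=dy^2+h_y$. In the coordinates $(x,z)$, the metric $h_y$ has matrix $L^tL$, where
$$L=\begin{pmatrix}I&0\\-N(y)&I\end{pmatrix}$$
and $N(y)$ has rows $c(y),Jc(y),0,\dots,0$. So each level set of $y$ is flat. Since $\dot LL^{-1}=\dot L$, its shape operator is
$$S=\tfrac12h_y^{-1}\dot h_y=\tfrac12L^{-1}(\dot L+\dot L^t)L .$$
Hence $\operatorname{tr}S=0$ and $\operatorname{tr}(S^2)=\frac12(|\dot c|^2+|J\dot c|^2)=|\dot c|^2$. For flat level sets, the traced Gauss and Riccati equations (see, e.g., [BGM, Proposition 4.1]) are
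$$\operatorname{scal}=2\operatorname{Ric}(\partial_y,\partial_y)-(\operatorname{tr}S)^2+\operatorname{tr}(S^2),\qquad \operatorname{Ric}(\partial_y,\partial_y)=-\operatorname{tr}\dot S-\operatorname{tr}(S^2).$$
Therefore $\operatorname{scal}=-|\dot c|^2=-\sum_{k=1}^{2q}k^2y^{2k-2}$. ∎

**Proposition 1.3.** *Let $J,J'\in\mathcal J$. If a nonempty open subset of $(M,g_J)$ is isometric to an open subset of $(M,g_{J'})$, then $J'=\pm J$.*

*Proof.* By Lemma 1.2, the isometry preserves the function $y$. It therefore preserves the gradient of $y$, which is $\partial_y$ for both metrics. On a small coordinate box in the interior of $M$, it thus has the form $(y,w)\mapsto(y,\psi(w))$, where $w=(x,z)$. Let $P$ be the inverse transpose of the Jacobian matrix of $\psi$ at one point. Then $P$ is independent of $y$, and $Q^{J'}_y\circ P=Q^J_y$ for all $y$ in an interval.

By (2) and (3),
$$Q^J_y(\xi,\mu)=\big(|\xi|^2+|\mu|^2\big)+2\langle\xi,J_\mu c(y)\rangle+(\mu_1^2+\mu_2^2)\,|c(y)|^2 .$$
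The polynomials $1,y,\dots,y^{2q},|c(y)|^2$ have distinct degrees, so they are linearly independent. Writing $(\xi',\mu')=P(\xi,\mu)$ and comparing their coefficients, we obtain

(a) $|\xi'|^2+|\mu'|^2=|\xi|^2+|\mu|^2$;

(b) $\langle\xi',J'_{\mu'}v\rangle=\langle\xi,J_\mu v\rangle$ for all $v\in V$;

(c) $(\mu_1')^2+(\mu_2')^2=\mu_1^2+\mu_2^2$.

By (c), $P$ preserves the subspace $\{\mu_1=\mu_2=0\}$. By (a), $P$ is orthogonal, so it also preserves the orthogonal complement of this subspace, the $(\mu_1,\mu_2)$-plane. On that plane it has the form
$$(1,0)\mapsto(a,b),\qquad(0,1)\mapsto\sigma(-b,a),\qquad \sigma=\pm1 .$$

Fix $\xi\in V$, and apply (b) with $\mu$ equal to the first and then the second standard basis vector of $\mathbf R^r$. The vector $\xi'$ is the same in both cases, because $P$ preserves the $(\mu_1,\mu_2)$-plane. Thus, for all $v\in V$,
$$\langle\xi',(aI+bJ')v\rangle=\langle\xi,v\rangle,\qquad \sigma\langle\xi',(-bI+aJ')v\rangle=\langle\xi,Jv\rangle .$$
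Now $-bI+aJ'=(aI+bJ')J'$. Replacing $v$ by $J'v$ in the first equation and comparing with the second gives $\sigma\langle\xi,J'v\rangle=\langle\xi,Jv\rangle$. This holds for all $\xi,v\in V$, so $J=\sigma J'$. ∎

**Theorem 1.4.** *For all $J,J'\in\mathcal J$, the metrics $g_J$ and $g_{J'}$ are both Dirichlet and Neumann isospectral.*

*Proof.* Expand functions on $M$ in Fourier series,
$$f=\sum_{\mu\in\mathbf Z^r}f_\mu(y,x)\,e^{2\pi i\langle\mu,z\rangle}.$$
For $f$ in the Sobolev space $H^1(M)$, Notation 1.1(iv) and Parseval's identity show that the energy $E_J(f)=\int_M|df|^2_{g_J}$ is
$$E_J(f)=\sum_\mu\int_B\Big(|\partial_yf_\mu|^2+\big|\nabla_xf_\mu+2\pi i f_\mu\,J_\mu c(y)\big|^2+4\pi^2|\mu|^2|f_\mu|^2\Big)\,dy\,dx. \tag{4}$$

For each $\mu$ there is an $A_\mu\in O(m-1)$ with $A_\mu J_\mu=J'_\mu$ on $V$. If $\mu_1=\mu_2=0$, take the identity. Otherwise take $J'_\mu J_\mu^{-1}$ on $V$, which is orthogonal by (2), and the identity on $V^\perp$. Define an operator $U$ by
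$$(Uf)_\mu(y,x)=f_\mu(y,A_\mu^{-1}x).$$
The map $(y,x)\mapsto(y,A_\mu x)$ preserves $B$ and its measure, so $U$ is unitary on $L^2(M)$. Moreover,
$$\big(\nabla_x(Uf)_\mu+2\pi i\,(Uf)_\mu\,J'_\mu c\big)(y,A_\mu x)=A_\mu\big(\nabla_xf_\mu+2\pi if_\mu\,J_\mu c\big)(y,x).$$
By (4), $E_{J'}(Uf)=E_J(f)$ for every finite Fourier sum $f$ with coefficients in $H^1(B)$.

These sums are dense in $H^1(M)$, and those with coefficients in $H^1_0(B)$ are dense in $H^1_0(M)$. The operator $U$ maps each of the two classes of sums onto itself. Hence it maps $H^1(M)$ and $H^1_0(M)$ onto themselves, preserves the $L^2$ norm and carries $E_J$ to $E_{J'}$. The Neumann and Dirichlet eigenvalues are the min-max values of the Rayleigh quotient on these two spaces, so they agree for $g_J$ and $g_{J'}$. ∎

## §2 Examples of Isospectral Deformations

*Proof of Theorem 0.1.* The group $O(2q)$ acts transitively on $\mathcal J$ by conjugation, with stabilizer $U(q)$. So $\mathcal J$ is a smooth manifold of dimension
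$$q(2q-1)-q^2=q(q-1)=d .$$
Choose a coordinate ball $D\subset\mathcal J$ small enough to be disjoint from $-D$. The metrics $g_J$, $J\in D$, depend smoothly on $J$. They are Dirichlet and Neumann isospectral by Theorem 1.4. By Proposition 1.3, no two of them have isometric nonempty open subsets. ∎

**Example 2.1.** Let $m=5$ or $6$, and identify $V=\mathbf R^4$ with the quaternions, so that $c(y)=y+y^2\mathbf i+y^3\mathbf j+y^4\mathbf k$. Left multiplication by a unit pure quaternion $u$ belongs to $\mathcal J$. As $u$ runs over an open hemisphere of $S^2$, the metrics
$$dy^2+|dx|^2+\big(dz_1-\langle c(y),dx\rangle\big)^2+\big(dz_2-\langle u\,c(y),dx\rangle\big)^2$$
form a two-parameter isospectral family on $B\times T^2$ with pairwise different local geometries.

**Remarks 2.2.** (i) The lower bound in [GW, Theorem 2.2] is
$$\frac{m(m-1)}2-\Big\lfloor\frac m2\Big\rfloor\Big(\Big\lfloor\frac m2\Big\rfloor+2\Big).$$
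This equals $q(q-1)$ for $m=2q+1$ and $q(q-1)-2$ for $m=2q+2$. For $m=6$, which that theorem excludes, [GW, 2.3] gives one parameter and Example 2.1 gives two.

(ii) The reflection $z_2\mapsto-z_2$ is an isometry from $g_J$ to $g_{-J}$. Together with Proposition 1.3, this shows that the local isometry classes of the metrics (1) are parametrized exactly by $\mathcal J/\{\pm1\}$.

(iii) The examples in [GW] are locally homogeneous, while by Lemma 1.2 ours are not. Local homogeneity is not part of the statement of [GW, Theorem 0.1]. The further results of [GW], on generic maps $j$, closed nilmanifolds and Ricci curvature, are neither used nor reproved here.
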